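\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Intermediate-scale statistics for sequences of superpolynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the points $\alpha a_1,\dots,\alpha a_N$ modulo one in a random interval of length $L/N$. For sequences such as $\exp(n^\gamma)$, $n^{\log n}$ and $n^{\log\log\log n}$, we prove that for almost all $\alpha$ this count has asymptotically the variance and the distribution of a Poisson variable, uniformly for $1\le L\le N^{1-\epsilon}$. In particular, it obeys a central limit theorem whenever $L\to\infty$ in this range. For arbitrary real sequences with $a_{n+1}/a_n\ge1+cn^{-\beta}$, $0\le\beta<1$, we prove the same with a power saving for $L\le N^{\min(1,2-2\beta)-\epsilon}$. The exponent $2-2\beta$ is sharp: beyond it the number variance can saturate.
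\end{abstract}
\maketitle

\section{Introduction}

If the terms of a real sequence $(a_n)$ are uniformly separated, then $(\alpha a_n)$ is uniformly distributed modulo one for almost all $\alpha$. A finer question is down to which scales these points resemble independent uniform points. At the scale $1/N$ of the mean gap, Rudnick and Zaharescu \cite{RZ} proved Poissonian statistics for almost all dilates of a lacunary sequence of integers, and Chaubey and Yesha \cite{CY} did so for real lacunary sequences. For $\alpha n^d$ and almost all $\alpha$, the pair correlation is Poissonian when $d\ge2$ \cite{RS}, and so is the $\ell$-level correlation when $d$ is large in terms of $\ell$ \cite{LRT}.

Less is known at the intermediate scales $L/N$. Let
\[
S_N(L,\alpha)(x)=\#\Big\{n\le N:\|\alpha a_n-x\|\le\frac L{2N}\Big\},\qquad
\Sigma_N^2(L,\alpha)=\int_0^1\big(S_N(L,\alpha)(x)-L\big)^2dx,
\]
where $\|\cdot\|$ is the distance to the nearest integer. For real lacunary sequences and almost all $\alpha$, Yesha \cite{Y} proved that the number variance $\Sigma_N^2$ is asymptotic to $L$ when $L\le N^{1/2-\epsilon}$, and that $S_N$ obeys a central limit theorem when $L\to\infty$ with $L=N^{o(1)}$. Both results require $L$ to vary regularly with $N$. For integer sequences, Aistleitner and Yesha \cite{AY} later obtained the number variance in wide ranges, including a criterion in terms of additive energy. We know of no earlier determination of the \emph{distribution} of $S_N$ for almost all dilates at a scale $L=N^s$ with $0<s<1$.

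To treat all scales together, let $\Pi_L$ be a Poisson variable of mean $L$, and put
\[
d_N(L,\alpha)=\sup_{u\in\R}\big|\mathrm{meas}\{x\in[0,1):S_N(L,\alpha)(x)\le u\}-\mathbb P(\Pi_L\le u)\big|.
\]
For fixed $L$, the statement $d_N\to0$ is a Poisson limit law. For $L\to\infty$, it is equivalent to the convergence of $(S_N-L)/\sqrt L$ to a standard Gaussian.

We call a positive sequence \emph{sub-lacunary with exponent} $\beta\in[0,1)$ if for some $C\ge1$ and all $n$,
\begin{equation}\label{gap}
a_{n+1}\ge(1+C^{-1}n^{-C})a_n,\qquad a_m\ge2a_n\quad\text{whenever }m\ge n+Cn^\beta.
\end{equation}
This follows from the Erd\H os gap condition $a_{n+1}/a_n\ge1+cn^{-\beta}$ with $c>0$. Our first result assumes nothing else.

\begin{thm}\label{A}
Let $(a_n)$ be sub-lacunary with exponent $\beta$, let $\kappa=\min(1,2-2\beta)$, and let $0<\epsilon<\kappa$. There is $\eta>0$ such that for almost all $\alpha\in\R$,
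\[
\sup_{1\le L\le N^{\kappa-\epsilon}}\Big|\frac{\Sigma_N^2(L,\alpha)}L-1\Big|=O(N^{-\eta}),\qquad
\sup_{0<L\le N^{\kappa-\epsilon}}d_N(L,\alpha)=O(N^{-\eta}).
\]
\end{thm}

For $\beta\le1/2$ the range is $L\le N^{1-\epsilon}$. This covers all real lacunary sequences and, for example, the partition numbers. For larger $\beta$ the restriction is necessary.

\begin{thm}\label{B}
Let $1/2<\beta<1$. There is a sequence of integers satisfying the Erd\H os gap condition with exponent $\beta$ such that for almost all $\alpha$ and every $\epsilon>0$,
\[
\sup_{0<L\le N}\Sigma_N^2(L,\alpha)=O(N^{2-2\beta+\epsilon}).
\]
Hence both conclusions of Theorem \ref{A} fail at $L=N^s$ for every $s\in(2-2\beta,1)$.
\end{thm}

At $s=1$ the line $s=2-2\beta$ gives $\beta=1/2$, the critical exponent in Erd\H os's central limit theorem for trigonometric sums \cite{E}. The example in Theorem \ref{B} is made of arithmetic progressions. Our last result shows that smooth sequences have no such threshold, even when their growth is barely faster than polynomial. Write $\log_j$ for the $j$-fold iterated logarithm.

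\begin{thm}\label{C}
Let $g(x)=c\,x^{b_0}(\log_1x)^{b_1}\cdots(\log_qx)^{b_q}$, where $c>0$, $0\le b_0<1$ and $b_1,\dots,b_q\in\R$. Assume that $g(x)/\log x\to\infty$, and let $a_n=e^{g(n)}+O(1)$ for large $n$. Then for almost all $\alpha\in\R$ and every $0<\epsilon<1$, as $N\to\infty$,
\[
\sup_{1\le L\le N^{1-\epsilon}}\Big|\frac{\Sigma_N^2(L,\alpha)}L-1\Big|\longrightarrow0,\qquad
\sup_{0<L\le N^{1-\epsilon}}d_N(L,\alpha)\longrightarrow0.
\]
\end{thm}

Examples are $\exp(n^\gamma)$ for $0<\gamma<1$, $\exp((\log n)^b)$ for $b>1$, $n^{\log_qn}$ for any $q$, and their integer parts. Our methods do not reach sequences of polynomial growth such as $n^2$.

The two positive results have different proofs. For Theorem \ref{A} we use the classical device of long and short blocks, as in the theory of lacunary series. The main point is a third moment bound for an arbitrary block (Lemma \ref{third}), which uses the positivity of the counting function and produces the exponent $2-2\beta$. Its input is a real-variable form of the GCD sum estimate of Dyer and Harman \cite{DH}, proved with Dirichlet polynomials in the spirit of \cite{AEM}. Controlling the number variance by additive energy is the approach of \cite{AY}. Examples made of arithmetic progressions go back to Erd\H os \cite{E} and to Berkes and Philipp \cite{BP}.

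For Theorem \ref{C} we compute all centred moments. The error in the $j$-th moment must be $o(L^{j/2})$, much less than the error $o(L^j)$ which leading-order asymptotics for long-range correlations would give. We obtain it from Habegger's theorem \cite{H} on rational points near definable sets, a variant of the Pila--Wilkie theorem \cite{PW}. The related algebraic determinant method was applied to local correlations in \cite{LRT}.

\section{The number variance}\label{sec:var}

Throughout, $N$ is large and $e(y)=e^{2\pi iy}$. We write $X\lesssim Y$ if $X\ll_{\epsilon'}N^{\epsilon'}Y$ for every $\epsilon'>0$. Fix an even, everywhere positive Schwartz probability density $\rho$ with $\widehat\rho$ supported in $[-1,1]$. In expectations, $\alpha$ and $y$ have density $\rho$, the variables $x,x'$ are uniform on $[0,1)$, and all four are independent. Note that $\alpha z$ is uniform modulo one if $|z|\ge1$.

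Let $I_N=(N^{1/4},N]\cap\mathbb Z$. In this section we assume that for some $\Lambda=\Lambda(N)$,
\begin{equation}\label{sep}
\log\Lambda/\log N\to\infty,\qquad |a_n-a_m|\ge2\Lambda\quad(n,m\in I_N,\ n\ne m).
\end{equation}
The additive energy is
\[
\mathcal E_N=\#\{(n,m,n',m')\in I_N^4:|a_n-a_m-a_{n'}+a_{m'}|\le1\}.
\]
For $0<\delta\le1$ and a finite set of indices $I$, put
\[
\xi_\delta(u)=\mathbf 1_{\|u\|\le\delta/2}-\delta,\qquad Z(I,\delta)=\sum_{n\in I}\xi_\delta(\alpha a_n-x),\qquad Q(I,\delta)=\int_0^1Z(I,\delta)^2dx.
\]
Thus $S_N-L=Z([1,N],L/N)$. We have $\widehat\xi_\delta(0)=0$ and $|\widehat\xi_\delta(k)|\le w(k):=\min(\delta,1/|k|)$, where $\sum_{k\ne0}w(k)^2\ll\delta$. The triangle inequality gives
\begin{equation}\label{triv}
Q(I,\delta)\le|I|^2\delta.
\end{equation}
In particular, the indices $n\le N^{1/4}$ contribute at most $N^{-1/4}\sqrt L$ to the $L^2(dx)$ norm of $S_N-L$.

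Let $\mu_T$ be the probability measure with density $T\sin^2(t/T)/(\pi t^2)$, so that
\[
\int e^{its}d\mu_T(t)=\max(1-T|s|/2,0).
\]
We shall use the standard fact that, in a finite multiset of reals, the number of ordered pairs at distance at most $2r$ is at most a constant times the number at distance at most $r$.

\begin{lem}\label{gcd}
Let $K,R\le N^{30}$, $T\ge\Lambda$, $z_1,\dots,z_R>0$ and $u(1),\dots,u(K)\ge0$. Then
\[
\sum_{\substack{i,j,k,l\\|\log(kz_i/lz_j)|\le1/T}}u(k)u(l)\lesssim\#\{(i,j):|\log(z_i/z_j)|\le1/T\}\sum_ku(k)^2.
\]
\end{lem}

\begin{proof}
Let $U(t)=\sum u(k)k^{it}$ and $D(t)=\sum z_j^{it}$. The left side is at most $2\int|UD|^2d\mu_T$. Fix an integer $p\ge2$. For large $N$ we have $T>2K^p$, so the functions $m^{it}$ with $m\le K^p$ are orthonormal. By the divisor bound and Cauchy--Schwarz,
\[
\int|U|^{2p}d\mu_T\lesssim\Big(\sum u(k)^2\Big)^p.
\]
Since $|D|\le R$ and $\int|D|^2d\mu_T\ge1$, H\"older's inequality gives
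\[
\int|UD|^2d\mu_T\lesssim R^{2/p}\sum_ku(k)^2\int|D|^2d\mu_T.
\]
The last integral is at most the number of pairs with $|\log(z_i/z_j)|\le2/T$. As $p$ is arbitrary, the lemma follows.
\end{proof}

\begin{lem}\label{dil}
Let $\varphi$ be $1$-periodic with mean zero and $|\widehat\varphi(k)|\le1/|k|$. Let $z_1,\dots,z_R$ be real, with $R\le N^2$ and $|z_i|\ge2\Lambda$. Then
\[
\E\Big|\sum_i\varphi(\alpha z_i)\Big|^2\lesssim\|\varphi\|_2^2\,\#\{(i,j):|z_i-z_j|\le1\}+N^{-20}.
\]
\end{lem}

\begin{proof}
The frequencies $|k|>K=N^{30}$ contribute $O(R^2/K)$. After splitting the rest into four parts, we may assume that all $k$ and $z_i$ are positive. Let $F_\nu$ be the part with $2^\nu\le z_i<2^{\nu+1}$. Its frequencies lie in $[2^\nu,2^{\nu+1}K]$, so it is orthogonal to all but $O(\log N)$ of the other parts. It therefore suffices to bound $\sum_\nu\E|F_\nu|^2$.

In $\E|F_\nu|^2$ only terms with $|kz_i-lz_j|\le1$ survive, and these satisfy $|\log(kz_i/lz_j)|\le2^{-\nu}$. Apply Lemma \ref{gcd} with $T=2^\nu$, and note that $|\log(z_i/z_j)|\le2^{-\nu}$ implies $|z_i-z_j|\le2$.
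\end{proof}

\begin{prop}\label{var}
If $N^{-3}\le\delta\le1$ and $\mathcal I$ is a family of disjoint subsets of $I_N$, then
\[
\sum_{I\in\mathcal I}\E\big(Q(I,\delta)-|I|\delta(1-\delta)\big)^2\lesssim\delta^3\mathcal E_N.
\]
\end{prop}

\begin{proof}
The expression being squared is $\sum_{n\ne m\in I}\varphi(\alpha(a_n-a_m))$, where $\widehat\varphi=|\widehat\xi_\delta|^2$. Since $\|\varphi\|_2^2\le\delta^3$, Lemma \ref{dil} gives the claim.
\end{proof}

We now pass to almost sure statements which are uniform in $L$. Given $0<\epsilon<\kappa\le1$, call $(N,L)$ \emph{admissible} if $0<L\le N^{\kappa-\epsilon}$.

\begin{prop}\label{grid}
Assume \eqref{sep} and $\mathcal E_N\lesssim N^{3-\kappa}$, and let $0<\eta\le\epsilon/20$. For each power of two $M$ there is a set $\mathcal G_M$ of $O(M^{5\eta})$ admissible pairs $(N',L')$, with $M/2\le N'\le M$, which has the following property. For almost all $\alpha$, all large $M$ and all admissible $(N,L)$ with $M/2<N\le M$,
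\begin{gather*}
\Sigma_N^2(L,\alpha)=L\big(1+O(M^{-\eta})\big)\quad\text{if }L\ge1,\\
d_N(L,\alpha)\ll M^{-\eta/2}+\max_{(N',L')\in\mathcal G_M}d_{N'}(L',\alpha).
\end{gather*}
\end{prop}

\begin{proof}
Put $\sigma=M^{-\eta}$ and $\delta_0=2M^{\kappa-1-\epsilon}$. For $\delta\le\delta_0$ we have $\delta^3\mathcal E_M\lesssim(M\delta)^2M^{-\epsilon}$. Apply Proposition \ref{var} to the dyadic intervals of each fixed length. Outside an event of probability $\lesssim M^{-\epsilon/2}$, we get
\[
Q(I\cap I_M,\delta)\le|I|\delta+M^{1-\epsilon/4}\delta
\]
for all dyadic intervals $I\subset[1,M]$ and all powers of two $\delta\in[M^{-3},\delta_0]$.

Any interval of indices is a disjoint union of dyadic intervals, at most two of each length. Any arc is a union of arcs whose lengths are distinct powers of two, each at least $M^{-3}$, and one arc shorter than $2M^{-3}$. Translating an arc does not change $Q$. Hence the triangle inequality and \eqref{triv} give, for every interval $I\subset[1,M]$ and every $\delta\le\delta_0$,
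\begin{equation}\label{chain}
Q(I,\delta)^{1/2}\ll(|I|\delta)^{1/2}+\sigma(M\delta)^{1/2}+M^{-1/2}.
\end{equation}

Let $\mathcal G_M$ consist of the admissible pairs $(N',N'\delta')$, where $N'\le M$ runs over the progression $M/2+j\lfloor\sigma^2M\rfloor$, $j\ge0$, and $\delta'\ge M^{-2}$ runs over the powers of $1+\sigma^2$. By Proposition \ref{var} and \eqref{triv}, outside an event of probability $\lesssim M^{5\eta-\epsilon/2}$ we have $\Sigma_{N'}^2(L',\alpha)=L'(1+O(\sigma))$ on all of $\mathcal G_M$. By the Borel--Cantelli lemma, almost every $\alpha$ avoids both exceptional events for large $M$.

Let $(N,L)$ be admissible and $\delta=L/N$. If $L<\sigma$ then $d_N\le\sigma$, because both distributions have mass at least $1-L$ at zero. Otherwise choose a point of $\mathcal G_M$ with $0\le N-N'\le\sigma^2M$ and $0\le\delta-\delta'\le\sigma^2\delta$. Then $0\le L-L'\ll\sigma^2L$. Write $S,S'$ for the two counting functions. By \eqref{chain},
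\begin{equation}\label{close}
\|(S-L)-(S'-L')\|_{L^2(dx)}\ll\sigma\sqrt L.
\end{equation}
This proves the first assertion.

If $L\le1/\sigma$, then $S-S'$ is a non-negative integer with mean $O(\sigma)$, so $S=S'$ outside a set of measure $O(\sigma)$. The variables $\Pi_L,\Pi_{L'}$ can be coupled in the same way, and the second assertion follows. If $L>1/\sigma$, the standardized distribution functions of $\Pi_L$ and $\Pi_{L'}$ are within $O(\sigma^{1/2})$ of the Gaussian one, by the Berry--Esseen theorem. By \eqref{close} and Chebyshev's inequality, $(S-L)/\sqrt L$ and $(S'-L')/\sqrt{L'}$ differ by at most $\sigma^{2/3}$ outside a set of measure $O(\sigma^{2/3})$. The second assertion follows again.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}

Let $(a_n)$ satisfy \eqref{gap}, and let $\kappa,\epsilon$ be as in Theorem \ref{A}. Then
\begin{equation}\label{growth}
a_m/a_n\ge2^{\lfloor(m-n)/\lceil CN^\beta\rceil\rfloor}\qquad(n\le m\le N).
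\end{equation}
In particular $\log a_n\gg n^{1-\beta}$ for large $n$. Take $\Lambda=\exp((\log N)^{3/2})$. Then \eqref{sep} holds, and $a_n\ge\Lambda^3$ for $n\in I_N$.

\begin{lem}\label{energy}
We have $\mathcal E_N\lesssim N^2+N^{1+2\beta}\ll N^{3-\kappa}$.
\end{lem}

\begin{proof}
By symmetry, let $n$ be the largest index in a solution. If $n\in\{m,n'\}$, the other two indices are equal, which gives $O(N^2)$ solutions. Otherwise both $a_m$ and $a_{n'}$ are at least $a_n-a_{n-1}\gg N^{-C}a_n$. By \eqref{growth}, $m$ and $n'$ lie within $O(N^\beta\log N)$ of $n$. These three indices determine $m'$.
\end{proof}

By \eqref{sep}, the variables $\alpha a_n-x$, $n\in I_N$, are pairwise independent and uniform modulo one. This remains true if an independent random variable is added to $\alpha$. Thus $\E Z(I,\delta)^2\le|I|\delta$ for $I\subset I_N$.

\begin{lem}\label{third}
For $I\subset I_N$ and $\lambda=|I|\delta$, we have $\E|Z(I,\delta)|^3\lesssim\lambda(1+\lambda)$.
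\end{lem}

\begin{proof}
The count $Y=Z+\lambda$ is non-negative, so $|Z|\le Y+\lambda$ and $\E|Z|^3\le\E(Z^2Y)+\lambda^2$. Write $Y$ as a sum of indicators and substitute $u=\alpha a_m-x$ in the $m$-th term:
\[
\E(Z^2Y)=\sum_{m\in I}\int_{-\delta/2}^{\delta/2}\E\Big(1-\delta+\sum_{n\in I\setminus\{m\}}\xi_\delta\big(\alpha(a_n-a_m)+u\big)\Big)^2du.
\]
For fixed $m$ the numbers $a_n-a_m$ are more than $1$ apart. By Lemma \ref{dil}, the integrand is $\lesssim1+\lambda$.
\end{proof}

The next lemma computes variances when $\alpha$ is averaged over a very short interval only.

\begin{lem}\label{local}
There is $\eta_1>0$ with the following property. Let $N^{-1}\le\delta\le N^{-\epsilon}$, let $I\subset I_N$ be non-empty, and put $\lambda=|I|\delta$ and $h=\Lambda/a_{\min I}$. Write $Z(\alpha,x)$ for $Z(I,\delta)$, and
\[
V(x,x')=\E_y\,Z(\alpha+hy,x)Z(\alpha+hy,x').
\]
Then for every $\alpha$ we have $\E_yZ(\alpha+hy,x)=0$ and
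\[
\int_0^1|V(x,x)-\lambda|\,dx+\int_0^1\!\!\int_0^1|V(x,x')|\,dx\,dx'\ll\lambda N^{-\eta_1}.
\]
\end{lem}

\begin{proof}
The first claim holds because $ha_n\ge1$. For the second, truncate the Fourier series of $\xi_\delta$ at $K=N^{30}$, at a cost of $O(N^{-13})$. Then
\[
V(x,x')=\sum_{0<|k|,|l|\le K}\ \sum_{n,m\in I}\widehat\xi_\delta(k)\widehat\xi_\delta(l)\,\widehat\rho\big(h(ka_n-la_m)\big)\,e\big(\alpha(ka_n-la_m)-kx+lx'\big).
\]
In a non-zero term, $k$ and $l$ have the same sign and $|\log(ka_n/la_m)|\le1/\Lambda$. For $k,l\ge1$ let $r(k,l)$ count the pairs $(n,m)\in I^2$ satisfying this inequality. The numbers $\log a_n$ are $\gg N^{-C}$ apart. So $r(k,l)\le|I|$, and $k=l$ forces $n=m$. By Lemma \ref{gcd},
\begin{equation}\label{total}
\sum_{1\le k,l\le K}w(k)w(l)r(k,l)\lesssim\lambda.
\end{equation}
Each summand is at most $\delta\lambda$, so Parseval's identity gives $\iint|V|^2\lesssim\delta\lambda^2$. This bounds the double integral.

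In $V(x,x)$ the terms $k=l$ give $\lambda(1-\delta)+O(N/K)$. By Parseval's identity, the other terms have mean square $\ll\sum_{s\ge1}R_s^2$, where
\[
R_s=\sum_{1\le k\le K-s}w(k)w(k+s)r(k,k+s).
\]
By \eqref{total}, $\sum_sR_s\lesssim\lambda$. So it suffices to show that $R_s\ll\lambda N^{-c_1}$ uniformly in $s$, for some $c_1>0$. The terms $k\le\delta^{-1/2}$ give at most $\lambda\delta^{1/2}$. Since $w(k+s)\le w(k)$, and $\sum_HHw(H)^2\ll\delta$ over dyadic $H$, it is enough to prove that for some $c_2>0$,
\begin{equation}\label{shift}
\sum_{H<k\le2H}r(k,k+s)\ll|I|H^{1-c_2}\qquad(N^{\epsilon/2}\le H\le N^{30}).
\end{equation}

Put $T=N^{C+200}$, $D(t)=\sum_{n\in I}a_n^{it}$ and $W(t)=\sum_{H<k\le2H}(1+s/k)^{it}$. The left side of \eqref{shift} is at most $2\int|D|^2|W|\,d\mu_T$, and $\int|D|^2d\mu_T=|I|$. The set where $|t|\notin[N^{70},T^2]$ has measure $O(N^{70}/T)$ and contributes $O(1)$.

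For the remaining $t$, put $F=|t|s/(H+s)$, so that $H\le F\le H^{O(1)}$. The $j$-th derivative of $t\log(1+s/v)$ has size $\asymp_j\Delta_j:=FH^{-j}$ for $v\in[H,2H]$. Choose $j\ge2$, which is bounded, with $H^{-3/2}<\Delta_j\le H^{-1/2}$. Van der Corput's derivative test \cite[Theorem 5.13]{T} gives
\[
W(t)\ll H\Delta_j^{1/(2^j-2)}+H^{1-2^{2-j}}\Delta_j^{-1/(2^j-2)}\ll H^{1-c_2}.
\]
This proves \eqref{shift}.
\end{proof}

\begin{prop}\label{mean}
There is $\eta_3>0$ such that $\E\,d_N(L,\alpha)\ll N^{-\eta_3}$ for all admissible $(N,L)$.
\end{prop}

\begin{proof}
Let $\delta=L/N$, $Z=S_N-L$ and $\psi(t)=e^{it}-1-it$. The characteristic function of $\Pi_L-L$ is $e^{L\psi(t)}$. We first show that for some $\eta_2>0$, all $U\ge1$ and all $|t|,|t'|\le\tau:=\min(\pi,U/\sqrt L)$,
\begin{equation}\label{cf}
\E\,e^{itZ(x)+it'Z(x')}=e^{L\psi(t)+L\psi(t')}+O(U^4N^{-\eta_2}).
\end{equation}

\emph{Blocks.} Put $\theta=\min(\epsilon/4,(1-\beta)/2)$ and $B=\lfloor N^{\beta+\theta}\rfloor$. Place in $I_N$ as many intervals $\mathcal B_1<\dots<\mathcal B_J$ of $B$ indices as possible, separated by gaps of $\lceil N^\beta\log^2N\rceil$ indices. Then $N-JB\lesssim N^{1-\theta}$. Let $\lambda=B\delta$, $Z_j=Z(\mathcal B_j,\delta)$, and
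\[
F_j=e^{itZ_j(x)+it'Z_j(x')},\qquad m=e^{\lambda\psi(t)+\lambda\psi(t')}.
\]
By pairwise independence and \eqref{triv}, $\E|Z-\sum Z_j|^2\lesssim LN^{-\theta}$. Up to an error $\lesssim U^2N^{-\theta/2}$, it therefore suffices to compare $\E F_1\cdots F_J$ with $m^J$. As $|m|\le1$,
\[
|\E F_1\cdots F_J-m^J|\le\sum_j|\E F_1\cdots F_{j-1}(F_j-m)|.
\]
In the $j$-th term replace $\alpha$ by $\alpha+hy$, where $h=\Lambda/a_{\min\mathcal B_j}\le\Lambda^{-2}$. This changes the law of $\alpha$ by $O(\Lambda^{-2})$ in total variation. By \eqref{growth}, $ha_n\le\Lambda^{-2}$ for $n$ in the earlier blocks, so $F_1\cdots F_{j-1}$ changes with probability $O(N\Lambda^{-2})$. Hence the $j$-th term is at most
\[
\Theta_j+O(N\Lambda^{-2}),\qquad\Theta_j=\E\big|\E_yF_j(\alpha+hy)-m\big|.
\]

\emph{The case $L\le N^{\theta/4}$.} Here $\lambda\le LN^{-\theta}\le1$. Let $Y,Y'$ be the counts $Z_j(x)+\lambda$ and $Z_j(x')+\lambda$, evaluated at $\alpha+hy$. Then
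\[
e^{itY+it'Y'}=1+(e^{it}-1)Y+(e^{it'}-1)Y'+O\big((Y+Y')(Y+Y'-1)\big).
\]
We have $\E_yY=\E_yY'=\lambda$, and the error has expectation $O(\lambda^2)$ by pairwise independence. Thus $\Theta_j\ll\lambda^2$ and $\sum_j\Theta_j\ll L\lambda\le N^{-\theta/2}$.

\emph{The case $L>N^{\theta/4}$.} Expand $F_j$ to second order, and use
\[
m=1-\lambda(t^2+t'^2)/2+O(\lambda\tau^3+\lambda^2\tau^4).
\]
Lemma \ref{local} treats the linear and quadratic terms. Lemma \ref{third} treats the remainder; by the total variation bound it also holds at $\alpha+hy$. We obtain $\Theta_j\lesssim\tau^2\lambda N^{-\eta_1}+\tau^3\lambda(1+\lambda)$, and so
\[
\sum_j\Theta_j\lesssim U^2N^{-\eta_1}+U^3\big(L^{-1/2}+L^{1/2}N^{\beta+\theta-1}\big).
\]
Since $L\le N^{2-2\beta-\epsilon}$, we have $L^{1/2}N^{\beta+\theta-1}\le N^{-\epsilon/4}$. This completes the proof of \eqref{cf}.

\emph{Inversion.} Let $\Phi_\alpha(t)=\int_0^1e^{itZ(x)}dx-e^{L\psi(t)}$. Applying \eqref{cf} with $t'=-t$ and with $t'=0$ gives $\E|\Phi_\alpha(t)|^2\ll U^4N^{-\eta_2}$. Also $\E|\Phi_\alpha(t)|\ll t^2L$, since $\int_0^1 Z\,dx=0$ and $\E Z^2\ll L$. Take the geometric mean of the two bounds for $\E|\Phi_\alpha(t)|$, and choose $U=N^{\eta_2/16}$. Then
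\[
\E\int_{-\tau}^\tau\frac{|\Phi_\alpha(t)|}{|t|}\,dt\ll U^2N^{-\eta_2/4}=N^{-\eta_2/8}.
\]
If $\tau=\pi$, Fourier inversion on $\mathbb Z$ bounds $d_N$ by a constant times the integral in $t$. If $\tau<\pi$, the smoothing inequality \cite[Chapter V, Theorem 1]{P} gives the same bound with the additional term
\[
O\Big(\sup_u\mathbb P(u\le\Pi_L\le u+1/\tau)\Big)\ll(1+1/\tau)L^{-1/2}\ll1/U.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{energy}, we may apply Proposition \ref{grid} with $\eta=\min(\epsilon/20,\eta_3/7)$. By Proposition \ref{mean} and Markov's inequality, the probability that $\max_{\mathcal G_M}d_{N'}(L',\alpha)>M^{-\eta}$ is $O(M^{6\eta-\eta_3})$. This is summable over powers of two, so the Borel--Cantelli lemma gives the theorem with exponent $\eta/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $B_j=\lceil j^{\beta/(1-\beta)}\rceil$. List in increasing order the integers
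\[
2^j(B_j+r),\qquad j\ge1,\quad0\le r<B_j.
\]
A term of the $j$-th block has index $n\asymp j^{1/(1-\beta)}$, and the next term is larger by a factor at least $1+1/(2B_j)$. As $B_j\asymp n^\beta$, the gap condition holds.

Let $I$ index an initial segment of the $j$-th block. By the Erd\H os--Tur\'an inequality, uniformly in $I$, $\delta$ and $x$,
\[
|Z(I,\delta)|\ll D_j(\alpha):=1+\sum_{k\le B_j}\frac1k\min\big(B_j,\|k2^j\alpha\|^{-1}\big).
\]
Since $\int_0^1D_j\,d\alpha\ll\log^2(2j)$, the series $\sum_jj^{-1-\epsilon}D_j(\alpha)$ converges for almost all $\alpha$ and every $\epsilon>0$. Hence $\sum_{j\le J}D_j(\alpha)\ll J^{1+\epsilon}$. The first $N$ terms meet $J\ll N^{1-\beta}$ blocks, so $|S_N-L|\ll N^{(1-\beta)(1+\epsilon)}$ uniformly in $L$ and $x$. This gives the stated bound. For $L=N^s$ with $s>2-2\beta$, it also shows that $(S_N-L)/\sqrt L\to0$ uniformly in $x$.
\end{proof}

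\section{Higher order correlations -- proof of Theorem \ref{C}}

Let $g$ and $(a_n)$ be as in Theorem \ref{C}, and put $f=e^g$. We have $xg'(x)\to\infty$, so $f(n+1)\ge(1+1/N)f(n)$ for $n\in I_N$. Moreover $f(N^{1/4})$ exceeds every fixed power of $N$. In particular \eqref{sep} holds for a suitable $\Lambda$.

For $X\subset\R^n$, let $X^{\mathrm{alg}}$ be the union of the infinite connected semi-algebraic subsets of $X$. We use the following consequence of the main theorem of \cite{H}, in its version for families.

\begin{thm}[Habegger]\label{hab}
Let $X\subset\R^m\times\R^n$ be compact and definable in the o-minimal structure $\R_{\mathrm{an}}$, and let $\epsilon'>0$. There is $\vartheta\in(0,1]$ such that the following holds for all $\omega\ge1/\vartheta$, $T\ge1$ and $\mathbf p\in\R^m$. Consider the rational points of height at most $T$ at distance less than $T^{-\omega}$ from the fibre $X_{\mathbf p}$. With $O_{X,\epsilon'}(T^{\epsilon'})$ exceptions, each lies within $T^{-\vartheta\omega}$ of $(X_{\mathbf p'})^{\mathrm{alg}}$ for some $\mathbf p'$ with $|\mathbf p'-\mathbf p|\le T^{-\vartheta\omega}$.
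\end{thm}

To apply it, we place the rescalings of $f$ in one compact analytic family. For $x,\tau,\sigma_1,\dots,\sigma_q\in[0,1]$ and $\nu\in[1,2]$, set
\begin{equation}\label{family}
R_0=1+\tau x,\qquad R_j=1+\sigma_j\log R_{j-1},\qquad P=\prod_{j=0}^qR_j^{b_j},\qquad H(x)=\exp\Big(\nu\,\frac{P-1}\tau\Big).
\end{equation}
Since $P=1$ when $\tau=0$, the function $H$ is analytic in all variables on a neighbourhood of this box. For a large integer $m$ and $\ell=\lceil m/g(m)\rceil$, we have
\begin{equation}\label{rescale}
f(m+\ell x)=f(m)H(x),\qquad\text{with }\tau=\ell/m,\quad\sigma_j=1/\log_jm,\quad\nu=\tau g(m).
\end{equation}

\begin{lem}\label{count}
Let $r,A\ge1$ be integers and let $\epsilon'>0$. There is an integer $A'\ge A$ such that the following holds. Fix $F>0$, real numbers $|u_0|,\dots,|u_r|\le N^A$, and $e_0,\dots,e_r\in\{0,\pm1\}$. For an integer $|k|\le N^A$ and $n_1,\dots,n_r\in I_N$, put
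\[
t_0=u_0+e_0k,\qquad t_i=(u_i+e_ik)\frac{f(n_i)}F,\qquad D=e_0+\sum_{i=1}^re_i\frac{f(n_i)}F.
\]
Then, uniformly in the fixed data, only $O(N^{\epsilon'})$ tuples $(k,n_1,\dots,n_r)$ satisfy
\begin{enumerate}
\item[(i)] $N^{-A}\le f(n_i)/F\le N^A$ for all $i$, and $|D|\ge N^{-A}$;
\item[(ii)] $|t_0+\dots+t_r|\le N^{-A'}$;
\item[(iii)] $|\sum_{i\in S}t_i|\ge N^{-A}$ for every non-empty $S\subset\{1,\dots,r\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Cover the range of $n_i$ allowed by (i) by consecutive intervals $[m,m+\ell]$ as in \eqref{rescale}. If $b_0>0$, then $g$ increases by $\gg1$ over each, so $O(\log N)$ intervals suffice. If $b_0=0$, then $O(g(N)\log N)\lesssim1$ intervals cover all of $I_N$. We may therefore fix an interval for each $i$, and write $n_i=m_i+\ell_ix_i$ and $k=N^Az$. The point $(x_1,\dots,x_r,z)$ is rational of height at most $T=N^A$.

Let $H_i$ be the function in \eqref{rescale} for $m=m_i$, evaluated at $x_i$, and let $H_0=1$. Then
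\[
t_i=N^{2A}(v_i+v_i'z)H_i,\qquad D=N^A\sum_{i=0}^rv_i'H_i,
\]
with fixed $v_i,v_i'\in[-1,1]$. Let $\mathbf p$ list the $v_i$, the $v_i'$ and the parameters of the $H_i$, and define
\[
X_{\mathbf p}=\Big\{(x_1,\dots,x_r,z)\in[0,1]^r\times[-2,2]:\sum_{i=0}^r(v_i+v_i'z)H_i=0\Big\}.
\]
The total family is compact, definable in $\R_{\mathrm{an}}$, and independent of $N$. By (i) and (ii), changing $z$ by at most $N^{-A'}$ moves our point onto $X_{\mathbf p}$. Apply Theorem \ref{hab} with $\epsilon'/(2A)$ in place of $\epsilon'$, with $\omega=4/\vartheta$, and with $A'>A\omega$. Apart from $O(N^{\epsilon'/2})$ exceptions, each of our points lies within $N^{-4A}$ of a point $\mathbf x\in(X_{\mathbf p'})^{\mathrm{alg}}$, where $|\mathbf p'-\mathbf p|\le N^{-4A}$. We show that this is impossible.

The parameters $\tau,\sigma_j$ in $\mathbf p$ are at least $1/N$, so those in $\mathbf p'$ are positive. The point $\mathbf x$ lies in the closure of an analytic semi-algebraic arc in $X_{\mathbf p'}$. If all $x_i$ are constant on this arc, then $z$ is not, and so $\sum v_i'H_i=0$ at $(\mathbf p',\mathbf x)$. Otherwise Lemma \ref{trans} gives a non-empty $S\subset\{1,\dots,r\}$ with $\sum_{i\in S}(v_i+v_i'z)H_i=0$ there. All these functions are Lipschitz in the point and the parameters. At the original point we thus have $|D|\ll N^{-3A}$ or $|\sum_{i\in S}t_i|\ll N^{-2A}$, contrary to (i) or (iii).
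\end{proof}

Next we split an arbitrary approximate relation into pieces to which Lemma \ref{count} applies. Fix $p\ge2$, $\epsilon'>0$, and $K=N^{O(1)}$. Consider tuples
\begin{equation}\label{rel}
n_1,\dots,n_p\in I_N,\qquad 0<|k_1|,\dots,|k_p|\le K,\qquad\Big|\sum_{i=1}^pk_ia_{n_i}\Big|\le1.
\end{equation}
Choose an integer $A_1$ with $N^{A_1}\ge(2pK)^2$. Put $A_{s+1}=A'+A_s+1$, where $A'$ is given by Lemma \ref{count} for $A=3A_s$ and all $r\le p$.

We remove \emph{clusters} from $\{1,\dots,p\}$ one at a time. At a given stage, let $\mathcal R$ be the set of remaining indices and let $c_*$ be the sum of $k_if(n_i)$ over the indices already removed. Choose a \emph{leader} $i_0\in\mathcal R$ with $n_{i_0}$ maximal, and put
\[
y_i=k_if(n_i)/f(n_{i_0})\quad(i\in\mathcal R),\qquad y_*=c_*/f(n_{i_0}).
\]
The sum of these numbers is $O(K/f(n_{i_0}))$, which is smaller than every fixed power of $1/N$. We claim that for some $s\le p+1$ there is a set $\mathcal S\subset\mathcal R\cup\{*\}$ containing $i_0$ such that
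\begin{equation}\label{minimal}
\Big|\sum_{i\in\mathcal S}y_i\Big|\le2N^{-A_{s+1}},\qquad
\Big|\sum_{i\in\mathcal S'}y_i\Big|\ge N^{-A_s}\quad(\emptyset\ne\mathcal S'\subsetneq\mathcal S).
\end{equation}
Indeed, start with $\mathcal S=\mathcal R\cup\{*\}$ and $s=p+1$. If some $\mathcal S'$ violates the second condition, replace $\mathcal S$ by whichever of $\mathcal S'$ and $\mathcal S\setminus\mathcal S'$ contains $i_0$, and replace $s$ by $s-1$. This preserves the first condition and the inequality $|\mathcal S|\le s$. Since $|y_{i_0}|\ge1$, the process stops with $|\mathcal S|\ge2$.

Remove the cluster $\mathcal C=\mathcal S\cap\mathcal R$. Call it \emph{attached} if $*\in\mathcal S$ and \emph{closed} otherwise. A closed cluster has at least two elements, and its conditions \eqref{minimal} involve only its own variables. There are $O(1)$ \emph{patterns}, meaning choices of the ordered partition, the leaders, the types and the levels $s$.

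\begin{lem}\label{cluster}
Fix a pattern, a cluster $\mathcal C$ with leader $i_0$, and the variables of all earlier clusters.
\begin{enumerate}
\item[(a)] Suppose that the $k_i$ with $i\in\mathcal C\setminus\{i_0\}$ are given. Then there are $O(N^{\epsilon'})$ choices for the remaining variables of $\mathcal C$ if it is attached, and $O(N^{1+\epsilon'})$ if it is closed.
\item[(b)] Let $\mathcal C$ be closed and let $i_1\in\mathcal C\setminus\{i_0\}$. Suppose that $k_{i_0}+k_{i_1}$ and the $k_i$ with $i\in\mathcal C\setminus\{i_0,i_1\}$ are given. Then there are $O(N^{1+\epsilon'})$ choices with $n_{i_1}\ne n_{i_0}$.
\end{enumerate}
\end{lem}

\begin{proof}
We apply Lemma \ref{count} with $A=3A_s$ and $k=k_{i_0}$. By \eqref{minimal}, $N^{-A_s}/K\le f(n_i)/f(n_{i_0})\le1$ for $i\in\mathcal C$.

If $\mathcal C$ is attached, then $N^{-A_s}\le|y_*|\le N^{A_s}$. Take $F=|c_*|$ and $t_0=\operatorname{sgn}c_*$, so that $D=1/|y_*|$. If $\mathcal C$ is closed, fix $n_{i_0}$ in one of at most $N$ ways, and take $F=f(n_{i_0})$ and $t_0=k$. In (a) we then have $D=1$. In (b) the coefficient $k_{i_1}$ is a given number minus $k$, so $D=1-f(n_{i_1})/F\ge1/(2N)$. In each case the remaining conditions of Lemma \ref{count} follow from \eqref{minimal}.
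\end{proof}

Take $p=4$ and $(k_i)=(1,-1,-1,1)$. There are at most two closed clusters, and $\epsilon'$ is arbitrary. So part (a) gives
\begin{equation}\label{sidon}
\mathcal E_N\lesssim N^2.
\end{equation}

\begin{prop}\label{moments}
Let $0<L\le N$, $\delta=L/N$ and $Z=Z(I_N,\delta)$. Let $m_j$ be the $j$-th centred moment of the binomial distribution with parameters $|I_N|$ and $\delta$. For each fixed $j\ge2$,
\[
\E\Big(\int_0^1Z^jdx-m_j\Big)^2\lesssim(\delta+N^{-5})(1+L)^j.
\]
\end{prop}

\begin{proof}
Since $m_j\ll(1+L)^{j/2}$, it suffices to prove that for $j'\in\{0,j\}$ and $p=j+j'$,
\begin{equation}\label{joint}
\big|\E Z(x)^jZ(x')^{j'}-m_jm_{j'}\big|\lesssim\delta(1+L)^{p/2}+N^{-5}.
\end{equation}
Truncate the Fourier series of $\xi_\delta$ at $K=N^{p(p+5)}$. By the Hausdorff--Young inequality, the tail has $L^p$ norm $O(K^{-1/p})$. By H\"older's inequality, the truncation changes the expectation by $O(N^{-5})$.

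Call $\{1,\dots,j\}$ and $\{j+1,\dots,p\}$ the two \emph{halves}. The truncated expectation is the sum of
\[
\widehat\rho\Big(\sum_ik_ia_{n_i}\Big)\prod_i\widehat\xi_\delta(k_i)
\]
over the tuples \eqref{rel} in which the $k_i$ sum to zero on each half. Call a tuple \emph{diagonal} if, for each $n$ and each half, the $k_i$ in that half with $n_i=n$ sum to zero. The diagonal tuples give exactly the same truncated moment for two independent samples of independent uniform points. They therefore contribute $m_jm_{j'}+O(N^{-5})$.

It remains to bound the total weight $\prod_iw(k_i)$ of the non-diagonal tuples with a given pattern. Recall that $w\le\delta$ and $\sum_{0<|k|\le K}w(k)\lesssim1$. By Lemma \ref{cluster}(a), given the earlier clusters, the total weight of a cluster is
\begin{equation}\label{weights}
\lesssim N^{\epsilon'}\delta\quad\text{if it is attached},\qquad\lesssim N^{\epsilon'}L\quad\text{if it is closed}.
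\end{equation}
There are at most $p/2$ closed clusters. So a pattern with an attached cluster contributes $\lesssim N^{p\epsilon'}\delta(1+L)^{p/2}$.

Now suppose that all clusters are closed. If the $n_i$ are constant on a closed cluster, then its $k_i$ sum to zero, by \eqref{minimal}. A non-diagonal tuple thus has a cluster $\mathcal C$ which either meets both halves, or lies in one half and has $n_{i_1}\ne n_{i_0}$ for some $i_1\in\mathcal C$. Fix the variables of all other clusters. This prescribes the sum of the $k_i$ over the part of $\mathcal C$ in each half.

In the first case, two of the $k_i$ in $\mathcal C$ are determined by the rest, and we count the $n_i$ by Lemma \ref{cluster}(a). In the second case we use Lemma \ref{cluster}(b). Either way we bound two factors $w(k_i)$ by $\delta$ and sum the others freely. The weight of $\mathcal C$ is then $\lesssim N^{1+\epsilon'}\delta^2=N^{\epsilon'}\delta L$. Using \eqref{weights} for the other clusters, we again obtain $\lesssim N^{p\epsilon'}\delta(1+L)^{p/2}$. As $\epsilon'$ is arbitrary, \eqref{joint} follows.
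\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
It suffices to treat one $\epsilon$. By \eqref{sidon}, Proposition \ref{grid} applies with $\kappa=1$ and $\eta=\epsilon/20$. This gives the number variance, and leaves us to show that $\max_{\mathcal G_M}d_{N'}(L',\alpha)\to0$ for almost all $\alpha$.

Fix $j\ge2$. By Proposition \ref{moments} and Chebyshev's inequality, outside an event of probability $\lesssim M^{5\eta-\epsilon/2}=M^{-\epsilon/4}$ we have
\[
\Big|\int_0^1Z(I_{N'},L'/N')^jdx-m_j\Big|\le M^{-\epsilon/4}(1+L')^{j/2}
\]
for all $(N',L')\in\mathcal G_M$. By the Borel--Cantelli lemma, for almost all $\alpha$ this holds for every $j$ and all $M\ge M_0(j,\alpha)$. The first moment is zero.

Fix such an $\alpha$, and take any sequence of points of $\mathcal G_M$ with $M\to\infty$ and $L'\to L_\infty\in[0,\infty]$. The indices outside $I_{N'}$ are negligible by \eqref{triv}. If $L_\infty<\infty$, the method of moments shows that $S_{N'}$ converges in distribution to $\Pi_{L_\infty}$. Since all the counts are integers, $d_{N'}(L',\alpha)\to0$. If $L_\infty=\infty$, it shows that $(S_{N'}-L')/\sqrt{L'}$ converges to a standard Gaussian. Since this limit is continuous and is also the limit of $(\Pi_{L'}-L')/\sqrt{L'}$, again $d_{N'}(L',\alpha)\to0$. Every sequence has a subsequence of one of these two kinds, which completes the proof.
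\end{proof}

\appendix

\section{A transcendence lemma}

The following statement is of Ax--Lindemann type. Its proof is a standard combination of differential algebra and growth at a pole.

\begin{lem}\label{trans}
Let $x_1,\dots,x_r$ and $B_0,\dots,B_r$ be algebraic functions, analytic on an interval, with $x_i$ taking values in $[0,1]$. Let $H_0=1$. For $i\ge1$, let $H_i$ be a function \eqref{family} with positive parameters, evaluated at $x_i$. If $\sum_{i=0}^rB_iH_i=0$ identically, then the sum of $B_iH_i$ over those $i\ge1$ for which $x_i$ is non-constant also vanishes identically.
\end{lem}

\begin{proof}
Choose a compact Riemann surface on which the variable and all $x_i,B_i$ are meromorphic. Let $R_{ij}$ and $P_i$ be the functions in \eqref{family} belonging to $H_i$. Let $\mathcal K$ be the field of germs generated by the function field of the surface and all $R_{ij}$ and $R_{ij}^{b_j}$. It is closed under differentiation and contains $H_i'/H_i$.

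Functions $H_i$ whose pairwise ratios lie outside $\mathcal K$ are linearly independent over $\mathcal K$. Indeed, take a shortest relation, divide by its first term and differentiate. The new relation is shorter, so every term was constant, which puts a ratio in $\mathcal K$. Thus, if we group the terms $B_iH_i$ by the class of $H_i$ modulo $\mathcal K^\times$, each group sums to zero. It remains to show that $H_i\notin\mathcal K$ when $x_i$ is non-constant.

By a monomial we mean a finite product $\mu=s^{\gamma_0}\prod_j(\log_js)^{\gamma_j}$ with real exponents. Let $\mathcal F$ be the ring of germs at $s=+\infty$ of the form $\mu_0G(\mu_1,\dots,\mu_d)$, where the $\mu_l$ are monomials, $\mu_1,\dots,\mu_d\to0$, and $G$ is holomorphic at the origin.

Take a non-zero element and collect equal monomials in its power series. By Dickson's lemma there is a largest monomial $\mu$ with non-zero coefficient, and the multi-indices which give smaller monomials lie in finitely many translated orthants whose corners also give smaller monomials. So the element can be written as $c\mu(1+G_1)$ with $c\ne0$, where $G_1$ is a convergent series without constant term in finitely many monomials tending to zero. Consequently $\mathcal F$ is a field, it is closed under logarithms and real powers of non-zero elements, and
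\begin{equation}\label{logder}
u'/u=O(1/s)\qquad(0\ne u\in\mathcal F).
\end{equation}

If $x_i$ is non-constant, it has a pole on the surface. Continue all our functions along a path to this pole which avoids the countably many zeros and poles of the branches involved. Arrange that the path ends in a ray $\zeta=e^{i\phi}/s$, $s\to+\infty$, in a local coordinate $\zeta$. All the generators of $\mathcal K$ then continue to elements of $\mathcal F$. If $H_i\in\mathcal K$, then \eqref{logder} gives $dP_i/ds=O(1/s)$, and hence $P_i=O(\log s)$.

On the other hand, $|R_{i0}|\asymp s^d$ for some $d\ge1$, and inductively $|R_{ij}|\asymp\log_js$ for $j\ge1$. Therefore
\[
|P_i|\asymp s^{db_0}\prod_{j=1}^q(\log_js)^{b_j}\gg g(s).
\]
This contradicts $g(s)/\log s\to\infty$.
\end{proof}

\end{document}
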